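\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm,bbm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\A}{\bm{A}_N}
\newcommand{\bt}{\bm{\tau}}

\title{A Short Proof of Joint Consistency in the Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and elementary proof of the theorem of Mukherjee,
Mukherjee and Karmakar on the existence and rate of convergence of the joint
pseudo-likelihood estimator in the $q$-color Potts model. The idea is to split the
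sites at the sample mean of a difference of local fields, and to show by one second
moment bound that every color occurs on both sides. This proves existence in the
whole regime covered by their error bound, which they had left open, and it allows
couplings of either sign. The same second moment bound also gives
$\sqrt N$-consistency for non mean-field and for irregular interactions, without
large deviations.
\end{abstract}

\section{Introduction}

The \emph{Potts model} \citep{potts} is a basic model for dependent categorical data
on a network. Each site in $[N]:=\{1,\ldots,N\}$ carries one of $q\ge2$ colors, and a
configuration $\bm x\in[q]^N$ has probability
\begin{equation}\label{pmf}
\p_{\beta,\bm B}(\bm x)\ \propto\ \exp\Big(\frac\beta2\sum_{i,j=1}^N
a_{ij}\ind_{x_i=x_j}+\sum_{i=1}^N B_{x_i}\Big).
\end{equation}
The \emph{coupling matrix} $\A=(a_{ij})$ is known, real and symmetric, and
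$a_{ii}=0$. The unknowns are the \emph{inverse temperature} $\beta$ and the
\emph{magnetic field} $\bm B=(B_1,\ldots,B_{q-1})$, with the convention $B_q:=0$.
Taking $q=2$ gives the Ising model.

The main theorem of \cite{MMK} concerns the estimation of both unknowns from one
observation $\bm X$ of \eqref{pmf}. It says when the maximum pseudo-likelihood (MPL)
estimator exists, and it bounds the error in terms of $T_N$, an empirical variance of
the local fields. Our purpose is to give a simpler proof of that theorem.

\subsection{Literature Review}

Pseudo-likelihood was introduced by \cite{besag}. For Ising and spin glass models
without a field, \cite{chatterjee} proved $\sqrt N$-consistency of the MPL estimator
of $\beta$. \cite{GM} treated both parameters of the Ising model and obtained the
error bound $1/(\sqrt N\,T_N)$. \cite{CSW} extended joint estimation to spin glasses.
They gave a four-site criterion for existence, and verified it when the variance of
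the local fields stays away from zero. \cite{MMK} carried the criterion and the error
bound over to $q$ colors, and theirs is the only proof of the Potts theorem known to
us. Subsequently, \cite{MSW} studied cubic interactions with general bounded scalar
spins, and proved existence in that model when $T_N\gg N^{-2/7}$.

These works rely on the fact that the score is a sum of conditionally centered terms.
For limit theorems for such sums, see \cite{CJ} and \cite{deb}. Their second moments
can be bounded by removing the dependence on one coordinate at a time, as in \cite{CD}
and \citet[Lemma 2.1]{CSW}. On the deterministic side, the pseudo-likelihood has the
form of a multinomial logistic likelihood, for which the link between existence and
overlap of the data is classical \citep{AA}.

\subsection{Our contributions}

To verify the four-site criterion one needs a threshold for a difference of local
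fields, such that two given colors occur on both sides of it. \cite{MMK} lay down a
grid of thresholds, select one by a quantile argument, and prove that linearly many
sites lie well above it and well below it. They then apply an exponential inequality,
obtained from exchangeable pairs, to a smoothed test function at every grid point.

We take the sample mean as the threshold. The positive and negative parts of a
centered vector have equal sums, so both sides carry mass at least of order $NT_N$
automatically. The mean is random, but one site moves it by only $O(1/N)$, and a
second moment bound absorbs this (Lemma \ref{moment}). The grid, the quantile
argument, the smoothing and the exchangeable pairs are then unnecessary, and existence
follows as soon as $T_N\gg N^{-1/2}$. The deterministic steps also become shorter.
Coercivity reduces to the fact that an affine function with two zeros is constant, and
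the curvature bound needs no determinant or trace.

Several ingredients are borrowed. Lemma \ref{moment} adapts the device of \cite{CD}
and \cite{CSW}. Detecting colors by conditionally centered test statistics comes from
\cite{CSW} and \cite{MMK}. The sum of squares in Lemma \ref{curv} also appears in
\citet[Lemma F.2]{MMK}. The passage from curvature to an error bound (Step 2 below) is
the standard one, as in \cite{GM}. We prove everything that we use.

\subsection{Main Results}

Our only standing assumption is that, for some $\gamma\in(0,\infty)$ and all $N$,
\begin{equation}\label{rows}
\max_{i\in[N]}\sum_{j=1}^N|a_{ij}|\le\gamma .
\end{equation}
Define the local fields, their differences, and the centered differences by
\[
m_{i,r}:=\sum_{j=1}^Na_{ij}\ind_{x_j=r},\qquad
z_i^{r,s}:=m_{i,r}-m_{i,s},\qquad
w_i^{r,s}:=z_i^{r,s}-\bar z^{r,s},
\]
where a bar denotes the average over $i\in[N]$. These are functions of $\bm x$, which
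we evaluate at $\bm X$ when no argument is shown. Set
\[
T_N:=\frac1N\sum_{r<s}\sum_{i=1}^N(w_i^{r,s})^2 .
\]
For $\bt=(\tau_0,\ldots,\tau_{q-1})\in\R^q$, always with $\tau_q:=0$, put
\[
\eta_{i,r}(\bt):=\tau_0m_{i,r}+\tau_r,\qquad
\theta_{i,r}(\bt):=\frac{e^{\eta_{i,r}(\bt)}}{\sum_{s=1}^qe^{\eta_{i,s}(\bt)}},\qquad
\ell_N(\bt):=\sum_{i=1}^N\log\theta_{i,X_i}(\bt).
\]
Write $\bt^*:=(\beta,\bm B)$ for the true parameter. By \eqref{pmf},
$\theta_{i,r}:=\theta_{i,r}(\bt^*)$ equals $\p(X_i=r\mid X_j,\,j\ne i)$. If $\ell_N$
has exactly one maximizer in $\R^q$, we say that the MPL estimator exists, and we
denote it by $\hat\bt_N=(\hat\beta_N,\hat{\bm B}_N)$.

Following \cite{MMK}, let $\Lambda_N$ be the set of configurations that use all $q$
colors. Let $\Omega_N$ be the set of $\bm x$ for which there are colors $r<s$ and
distinct sites $i,j,k,l$ with
\begin{equation}\label{omega}
\{x_i,x_j\}=\{x_k,x_l\}=\{r,s\}\qquad\text{and}\qquad
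\max\{z_i^{r,s},z_j^{r,s}\}<\min\{z_k^{r,s},z_l^{r,s}\}.
\end{equation}
Throughout, $C$ denotes a finite constant that depends only on $q,\gamma,\beta,\bm B$
and may change from line to line.

\begin{theorem}\label{main}
Let $\bm X$ have the law \eqref{pmf} with $(\beta,\bm B)\in\R^q$ fixed, and assume
\eqref{rows}.
\begin{enumerate}
\item[(a)] On the event $\{\bm X\in\Omega_N\cap\Lambda_N\}$, the MPL estimator exists.
\item[(b)] For every $N$ and every $\lambda>0$,
\begin{equation}\label{finite}
\p\Big(\bm X\in\Omega_N\cap\Lambda_N,\ \
\|\hat\bt_N-\bt^*\|_2\le\frac{\lambda}{\sqrt N\,T_N}\Big)
\ \ge\ 1-\frac{C}{\lambda^2}-\p\big(\sqrt N\,T_N<\lambda\big).
\end{equation}
Hence, if $T_N^{-1}=o_\p(\sqrt N)$, then $\p(\bm X\in\Omega_N\cap\Lambda_N)\to1$ and
\[
\|(\hat\beta_N-\beta,\hat{\bm B}_N-\bm B)\|_2=O_\p\Big(\frac1{\sqrt N\,T_N}\Big).
\]
\item[(c)] If $T_N^{-1}=O_\p(1)$, then $\p(\bm X\in\Omega_N\cap\Lambda_N)\to1$, the
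MPL estimator exists with probability tending to one, and its error is
$O_\p(N^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{MMK}, which assumes in addition that $\beta>0$,
$a_{ij}\ge0$ and $\liminf N^{-1}\sum_{i,j}a_{ij}>0$. In their part (b), existence of
the estimator is a hypothesis (see their Remark 1.2). Here it is a conclusion.
\end{remark}

The proof is in Section \ref{sec:proof}. Our second moment bound also recovers the two
principal applications of the theorem, namely Theorems 1.3 and 1.4 of \cite{MMK}.

\subsubsection{Non mean-field interactions}

The first application includes scaled adjacency matrices of bounded degree graphs.

\begin{theorem}\label{sparse}
In the setting of Theorem \ref{main},
\[
\frac1N\sum_{i,j=1}^Na_{ij}^2\le C\sqrt{T_N}+O_\p(N^{-1/2}).
\]
If the left side has a positive limit inferior, then the conclusions of
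Theorem \ref{main}(c) hold.
\end{theorem}

\cite{MMK} reach this conclusion by comparison with the Curie--Weiss Potts model. For
binary spins, \cite{DDP} also derive curvature from the Frobenius norm of $\A$, with
the help of a variance bound.

\subsubsection{Irregular interactions}

Let $R_i:=\sum_ja_{ij}$ and $\sigma_N^2:=N^{-1}\sum_i(R_i-\bar R)^2$.

\begin{theorem}\label{irregular}
In the setting of Theorem \ref{main},
\[
\|\bm B\|_\infty\,\sigma_N^2\le C\sqrt{T_N}+O_\p(N^{-1/2}).
\]
If $\bm B\ne\bm0$ and $\liminf\sigma_N^2>0$, then the conclusions of
Theorem \ref{main}(c) hold.
\end{theorem}

Here the proof in \cite{MMK} uses nonlinear large deviations. A counterpart of both
criteria for cubic interactions is given in \citet[Theorem 1.4]{MSW}.

\subsection{Future directions}

The curvature of $\ell_N$ near $\bt^*$ is at least of order $NT_N$, so one may ask
whether the error is $O_\p((NT_N)^{-1/2})$ whenever $NT_N\to\infty$. We do not address
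this. Another question is whether an equally short argument handles dense spin
glasses, where \eqref{rows} fails and only the spectral norm of $\A$ is bounded.

\subsection{Outline of the paper}

Section \ref{sec:proof} proves Theorem \ref{main} from two lemmas, whose short proofs
are in Appendix \ref{app:lemmas}. Appendices \ref{app:sparse} and \ref{app:irregular}
treat the two applications, and are not needed for Theorem \ref{main}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By \eqref{rows} we have $|m_{i,r}|\le\gamma$, $|z_i^{r,s}|\le\gamma$ and
$|w_i^{r,s}|\le2\gamma$. In particular $|\eta_{i,r}(\bt)|\le(1+\gamma)\|\bt\|_2$, and so
\begin{equation}\label{alpha}
\theta_{i,r}(\bt)\ge\alpha:=q^{-1}e^{-2(1+\gamma)(1+\|\bt^*\|_2)}
\qquad\text{whenever }\|\bt-\bt^*\|_2\le1 .
\end{equation}
Let $\xi_{i,t}:=\ind_{X_i=t}-\theta_{i,t}$. For $f:[q]^N\to\R$, let $\delta_jf$ be the
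maximum of $|f(\bm x)-f(\bm x')|$ over all $\bm x,\bm x'$ that agree outside site $j$.

\begin{lem}\label{moment}
Suppose that $g_1,\ldots,g_N:[q]^N\to\R$ satisfy $|g_i|\le K$,
$\sum_j\delta_jg_i\le K$ and $\delta_ig_i\le K/N$ for all $i$. Then for every color $t$,
\[
\e\Big(\sum_{i=1}^N\xi_{i,t}\,g_i\Big)^2\le(3+|\beta|\gamma)K^2N .
\]
\end{lem}

\begin{lem}\label{curv}
Let $c_0:=(1+(q+1)^3\gamma^2)^{-1}$. For all $\bt,\bm u\in\R^q$,
\[
-\bm u^\top\nabla^2\ell_N(\bt)\,\bm u\ \ge\
c_0\Big(\min_{i,r}\theta_{i,r}(\bt)\Big)^2NT_N\|\bm u\|_2^2 .
\]
\end{lem}

\medskip
\noindent(a) Let $\bm X\in\Omega_N\cap\Lambda_N$, and take $r,s,i,j,k,l$ as in
\eqref{omega}. Since $z_i^{r,s}<z_k^{r,s}$, we have $T_N>0$. So $\ell_N$ is strictly
concave by Lemma \ref{curv}, and it suffices to show that $\ell_N\to-\infty$ at
infinity. Each summand $\log\theta_{n,X_n}(\bt)$ of $\ell_N$ is negative, and is at
most $\eta_{n,X_n}(\bt)-\eta_{n,t}(\bt)$ for every color $t$. Hence
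\[
\ell_N(\bt)\le-M(\bt),\qquad
M(\bt):=\max_{n\in[N],\,t\in[q]}\big(\eta_{n,t}(\bt)-\eta_{n,X_n}(\bt)\big).
\]
As $M$ is continuous and positively homogeneous, we need only check that
$M(\bm u)\le0$ forces $\bm u=\bm0$.

If $M(\bm u)\le0$, then the affine function $z\mapsto u_0z+u_r-u_s$ is nonnegative at
$z_n^{r,s}$ when $X_n=r$, and nonpositive there when $X_n=s$. It therefore has a zero
in the closed interval between $z_i^{r,s}$ and $z_j^{r,s}$, and a zero in the closed
interval between $z_k^{r,s}$ and $z_l^{r,s}$. These intervals are disjoint, so $u_0=0$.
Now $M(\bm u)\le0$ says that $u_t\le u_{X_n}$ for all $t$ and $n$. Every color occurs,
so $u_1=\cdots=u_q=0$.

\medskip
\noindent(b) Write $y_+:=\max\{y,0\}$ and define
\[
W_N:=\|\nabla\ell_N(\bt^*)\|_2+\max_{r<s,\ t,\ \pm}\
\Big|\sum_{i=1}^N\xi_{i,t}\,(\pm w_i^{r,s})_+\Big| .
\]
The coordinates of $\nabla\ell_N(\bt^*)$ are $\sum_t\sum_i\xi_{i,t}m_{i,t}$ and
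$\sum_i\xi_{i,t}$ for $t<q$. By \eqref{rows} and the symmetry of $\A$,
\[
\delta_jm_{i,t}\le|a_{ij}|,\qquad
\delta_j(\pm w_i^{r,s})_+\le\delta_jz_i^{r,s}+\delta_j\bar z^{r,s}
\le2|a_{ij}|+\frac{2\gamma}N .
\]
Since $a_{ii}=0$, Lemma \ref{moment} applies with $K=1+4\gamma$ to each of $g_i=1$,
$g_i=m_{i,t}$ and $g_i=(\pm w_i^{r,s})_+$. The number of sums involved depends only on
$q$, so
\begin{equation}\label{W}
\e W_N^2\le CN .
\end{equation}
Let $c:=\min\{\alpha/(2\gamma q^2),\,c_0\alpha^2\}$. We prove in two steps the
deterministic implication
\begin{equation}\label{det}
W_N<cNT_N\quad\Longrightarrow\quad
\bm X\in\Omega_N\cap\Lambda_N\ \ \text{and}\ \
\|\hat\bt_N-\bt^*\|_2\le\frac{W_N}{cNT_N}.
\end{equation}

\noindent\emph{Step 1: every color occurs on both sides of the mean.}
There are fewer than $q^2/2$ pairs $r<s$, so for one of them $w_i:=w_i^{r,s}$
satisfies $\sum_iw_i^2\ge2NT_N/q^2$. Since $\sum_iw_i=0$ and $|w_i|\le2\gamma$, for
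either sign we have
\[
\sum_i(\pm w_i)_+=\frac12\sum_i|w_i|\ge\frac1{4\gamma}\sum_iw_i^2
\ge\frac{NT_N}{2\gamma q^2}.
\]
By \eqref{alpha}, it follows that for every color $t$ and either sign,
\[
\sum_{i:\,X_i=t}(\pm w_i)_+
=\sum_i\theta_{i,t}(\pm w_i)_++\sum_i\xi_{i,t}(\pm w_i)_+
\ \ge\ cNT_N-W_N>0 .
\]
Thus every color occurs at a site with $w_i<0$ and at a site with $w_i>0$. This gives
$\bm X\in\Lambda_N$. Taking $t=r$ and $t=s$ gives four distinct sites satisfying
\eqref{omega}, so $\bm X\in\Omega_N$.

\smallskip
\noindent\emph{Step 2: the error bound.}
By (a), $\hat\bt_N$ exists. Write $\hat\bt_N=\bt^*+\rho\bm u$ with $\rho\ge0$ and
$\|\bm u\|_2=1$, and let $\varphi(v):=\ell_N(\bt^*+v\bm u)$, so that
$\varphi'(\rho)=0$. By Lemma \ref{curv} and \eqref{alpha}, $-\varphi''$ is nonnegative
everywhere and is at least $cNT_N$ on $[0,1]$. Therefore
\[
W_N\ge\varphi'(0)=-\int_0^\rho\varphi''(v)\,dv\ge cNT_N\min\{\rho,1\}.
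\]
As $W_N<cNT_N$, the minimum equals $\rho$. This proves \eqref{det}.

\smallskip
By \eqref{W} and Markov's inequality, $W_N<c\lambda\sqrt N$ with probability at least
$1-C/\lambda^2$. If also $\sqrt N\,T_N\ge\lambda$, then \eqref{det} applies and bounds
the error by $\lambda/(\sqrt N\,T_N)$. This proves \eqref{finite}. When
$T_N^{-1}=o_\p(\sqrt N)$, the last term of \eqref{finite} tends to $0$ for each
$\lambda$. Letting $N\to\infty$ and then $\lambda\to\infty$ gives the rest of (b).

\medskip
\noindent(c) If $T_N^{-1}=O_\p(1)$, then $T_N^{-1}=o_\p(\sqrt N)$ and
$1/(\sqrt N\,T_N)=O_\p(N^{-1/2})$. So (c) follows from (a) and (b). \qed

\begin{thebibliography}{99}

\bibitem[Albert and Anderson(1984)]{AA}
A.~Albert and J.~A. Anderson.
On the existence of maximum likelihood estimates in logistic regression models.
\emph{Biometrika}, 71:1--10, 1984.

\bibitem[Besag(1975)]{besag}
J.~Besag. Statistical analysis of non-lattice data.
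\emph{The Statistician}, 24:179--195, 1975.

\bibitem[Chatterjee(2007)]{chatterjee}
S.~Chatterjee. Estimation in spin glasses: A first step.
\emph{The Annals of Statistics}, 35:1931--1946, 2007.

\bibitem[Chatterjee and Dembo(2016)]{CD}
S.~Chatterjee and A.~Dembo. Nonlinear large deviations.
\emph{Advances in Mathematics}, 299:396--450, 2016.

\bibitem[Chen et~al.(2024)]{CSW}
W.-K. Chen, A.~Sen, and Q.~Wu. Joint parameter estimations for spin glasses.
arXiv:2406.10760, 2024.

\bibitem[Comets and Jan\v{z}ura(1998)]{CJ}
F.~Comets and M.~Jan\v{z}ura.
A central limit theorem for conditionally centred random fields with an application to
Markov fields. \emph{Journal of Applied Probability}, 35:608--621, 1998.

\bibitem[Daskalakis et~al.(2019)]{DDP}
C.~Daskalakis, N.~Dikkala, and I.~Panageas. Regression from dependent observations.
arXiv:1905.03353, 2019.

\bibitem[Deb(2025)]{deb}
N.~Deb. Pivotal CLTs for pseudolikelihood via conditional centering in dependent
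random fields. arXiv:2510.04972, 2025.

\bibitem[Ghosal and Mukherjee(2020)]{GM}
P.~Ghosal and S.~Mukherjee. Joint estimation of parameters in Ising model.
\emph{The Annals of Statistics}, 48:785--810, 2020.

\bibitem[Mukherjee, Mukherjee and Karmakar(2026)]{MMK}
Somabha Mukherjee, Sumit Mukherjee, and Sayar Karmakar.
Joint estimation in Potts model. arXiv:2604.04638, 2026.

\bibitem[Mukherjee, Sen and Wu(2026)]{MSW}
Sumit Mukherjee, Arnab Sen, and Qiang Wu.
Joint parameters estimation in cubic tensor model. arXiv:2607.29619, 2026.

\bibitem[Potts(1952)]{potts}
R.~B. Potts. Some generalized order-disorder transformations.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society},
48:106--109, 1952.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{sparse}}\label{app:sparse}

The following notation serves this appendix and the next. Put
$\langle\bm u,\bm v\rangle:=N^{-1}\sum_iu_iv_i$, and write $U\approx V$ when
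$|U-V|\le C\sqrt{T_N}+O_\p(N^{-1/2})$. Fix $r<q$ with $|B_r|=\|\bm B\|_\infty$, and set
\[
y_i:=\ind_{X_i=r}-\ind_{X_i=q},\qquad \bm z:=\A\bm y=(z_i^{r,q})_i,\qquad
\bm w:=\bm z-\bar z\bm1,\qquad \bm R:=\A\bm1 .
\]
Let $\|\bm v\|_\infty\le C$. Then $\langle\bm v,\bm w\rangle\approx0$ by the
Cauchy--Schwarz inequality, even if $\bm v$ is random. If $\bm v$ is deterministic,
then also $N^{-1}\sum_i\xi_{i,t}v_i\approx0$ for each $t$, by Lemma \ref{moment}.

Take $\xi_i:=\xi_{i,r}$. Since $\|\A\bm\xi\|_\infty\le\gamma$, these two facts give
\begin{equation}\label{xiAz}
\langle\bm\xi,\A\bm z\rangle
=\langle\A\bm\xi,\bm w\rangle+\bar z\langle\bm\xi,\bm R\rangle\approx0 .
\end{equation}
Separating the diagonal of $\A^2$, we have $(\A\bm z)_i=d_iy_i+g_i$, where
$d_i:=\sum_ja_{ij}^2\le\gamma^2$ and $g_i:=\sum_{j\ne i}(\A^2)_{ij}y_j$. The absolute
row sums of $\A^2$ are at most $\gamma^2$, and $\delta_ig_i=0$. So Lemma \ref{moment}
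applies with $K=2\gamma^2$ and gives $\langle\bm\xi,\bm g\rangle\approx0$. By
\eqref{xiAz}, $N^{-1}\sum_id_i\xi_iy_i\approx0$.

The product $\xi_iy_i$ equals $1-\theta_{i,r}\ge\alpha$ if $X_i=r$, equals
$\theta_{i,r}$ if $X_i=q$, and vanishes otherwise. Hence
$\xi_iy_i\ge\alpha\ind_{X_i=r}\ge\alpha^2+\alpha\xi_i$, and
\[
\frac{\alpha^2}N\sum_{i,j}a_{ij}^2
\le\frac1N\sum_id_i\xi_iy_i-\alpha\langle\bm\xi,\bm d\rangle\approx0 .
\]
This is the stated inequality. If its left side has a positive limit inferior, then
$\p(T_N\ge\varepsilon)\to1$ for some $\varepsilon>0$, and Theorem \ref{main}(c)
applies. \qed

\section{Proof of Theorem \ref{irregular}}\label{app:irregular}

The probabilities $\theta_{i,t}$, $t\in[q]$, are proportional to
$\exp(\beta z_i^{t,q}+B_t)$. Let $p_t$, $t\in[q]$, be the probabilities proportional
to $\exp(\beta\bar z^{t,q}+B_t)$. As in \eqref{alpha}, $p_t\ge\alpha$. By \eqref{lip}
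below, $|\theta_{i,t}-p_t|\le|\beta|\max_{s<q}|w_i^{s,q}|$, so that
$N^{-1}\sum_i|\theta_{i,t}-p_t|\le|\beta|\sqrt{T_N}$. With $\Delta:=p_r-p_q$ we have
\[
y_i=\Delta+(\theta_{i,r}-p_r)-(\theta_{i,q}-p_q)+\xi_{i,r}-\xi_{i,q}.
\]
Consequently, for every deterministic $\bm v$ with $\|\bm v\|_\infty\le C$,
\[
\langle\bm v,\bm z\rangle=\langle\A\bm v,\bm y\rangle
\approx\Delta\langle\A\bm v,\bm1\rangle=\Delta\langle\bm v,\bm R\rangle .
\]
For $\bm v=\bm R-\bar R\bm1$ the left side equals $\langle\bm v,\bm w\rangle\approx0$,
so $\sigma_N^2\Delta\approx0$. For $\bm v=\bm1$ we get $\bar z\approx\Delta\bar R$.
Since $\sigma_N$ and $|\bar R|$ are at most $\gamma$, it follows that
$\sigma_N^2\bar z\approx0$. Finally, $B_r=\log(p_r/p_q)-\beta\bar z$, and therefore
\[
\sigma_N^2|B_r|\le\alpha^{-1}\sigma_N^2|\Delta|+|\beta|\,\sigma_N^2|\bar z|\approx0 .
\]
The second assertion follows as in Appendix \ref{app:sparse}. \qed

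\section{Proofs of Lemmas \ref{moment} and \ref{curv}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{moment}]
The gradient of $\pi_t(\bm v):=e^{v_t}/\sum_se^{v_s}$ has $\ell_1$ norm
$2\pi_t(1-\pi_t)\le1$, so
\begin{equation}\label{lip}
|\pi_t(\bm v)-\pi_t(\bm v')|\le\|\bm v-\bm v'\|_\infty .
\end{equation}
Writing $\xi_i:=\xi_{i,t}$, we thus have $\delta_j\xi_i\le|\beta||a_{ij}|$ for $j\ne i$.

Given $F:[q]^N\to\R$ and a site $j$, let $F^\circ$ be $F$ with its $j$th argument
frozen at color $1$. Since $\e(\xi_j\mid X_k,\,k\ne j)=0$ and $|\xi_j|\le1$, we have
$|\e\,\xi_jF|=|\e\,\xi_j(F-F^\circ)|\le\delta_jF$. For $j\ne i$, take $F=\xi_ig_ig_j$
and change one factor at a time to get
\[
|\e\,\xi_ig_i\,\xi_jg_j|\le K^2|\beta||a_{ij}|+K\,\delta_jg_i+K^2/N .
\]
The sum of the right side over $j\ne i$ is at most $(|\beta|\gamma+2)K^2$, and the
diagonal term $\e\,\xi_i^2g_i^2$ is at most $K^2$. Summing over $i$ proves the lemma.
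\end{proof}

\begin{proof}[Proof of Lemma \ref{curv}]
The second derivative of $-\log\theta_{i,X_i}(\bt)$ in the direction $\bm u$ is the
variance of $\eta_{i,r}(\bm u)$ when $r$ has law $\theta_{i,\cdot}(\bt)$. Hence
\[
-\bm u^\top\nabla^2\ell_N(\bt)\,\bm u
=\sum_i\sum_{r<s}\theta_{i,r}(\bt)\theta_{i,s}(\bt)\,(u_0z_i^{r,s}+u_r-u_s)^2
\ \ge\ \Big(\min_{i,r}\theta_{i,r}(\bt)\Big)^2NQ,
\]
where, because $\sum_iw_i^{r,s}=0$,
\[
Q:=\frac1N\sum_i\sum_{r<s}(u_0z_i^{r,s}+u_r-u_s)^2
=u_0^2\,T_N+\sum_{r<s}(u_0\bar z^{r,s}+u_r-u_s)^2 .
\]
The first term gives $\sqrt{T_N}\,|u_0|\le\sqrt Q$. For $1\le r<q$, the term with
$s=q$ gives $|u_r|\le\sqrt Q+\gamma|u_0|$. As $\sqrt{T_N}\le q\gamma$, we obtain
$\sqrt{T_N}\,|u_r|\le(q+1)\gamma\sqrt Q$. Squaring and adding yields
$c_0T_N\|\bm u\|_2^2\le Q$.
\end{proof}

\end{document}
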